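\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\proof{{\noindent\it Proof: }}
\def\fin{\nolinebreak\hfill$\square$\medskip}
\def\dual{^{\vee}}
\def\T{{}^t}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\EE{\mathcal{E}}
\def\Gw{G_\omega}
\def\Pw{P_\omega}
\def\PPPP{\PP_1\times\PP_1\times\PP_1\times\PP_1}
\def\sltwo{\mathfrak{sl}_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\noindent{\bf\LARGE Lines on the genus 9 Fano 4-fold\\[4pt] by linear algebra}

\vskip1cm
\noindent{\large\bf Introduction:}

Fix a complex vector space $W$ of dimension $6$ with a symplectic form $\omega$. Its isotropic subspaces of dimension $3$ form a $6$-fold $\Gw$, whose Pl\"ucker image spans a projective space $\Pw$ of dimension $13$. Two general hyperplanes cut out on $\Gw$ Mukai's Fano $4$-fold of genus $9$. F.~Han proved in \cite{H} that the variety of lines of this $4$-fold is a hyperplane section of $\PPPP$. This note gives a short proof of that theorem.

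\begin{description}
\item[\sc Notations:] \ \\
{\it Throughout, $L$ is a general $2$-dimensional space of linear forms on $\Pw$, $B$ is its zero locus in $\Gw$, and $F_B$ is the variety of lines of $B$. The symbol $\perp$ refers to $\omega$. A plane is a vector subspace of dimension $2$. Scalars are identified with scalar matrices.}
\end{description}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The proof in \cite{H}, the only one known to us, first constructs four rank $2$ bundles on $B$ and studies them with Koszul complexes and Bott's theorem. Their direct images give a morphism from $F_B$ to $(\PP_1)^4$. Its image is identified by intersection computations and a normality argument. Here all these steps are replaced by identities between $2\times 2$ matrices, which give both the morphism and its inverse.

In section 1 we view a hyperplane of $\Pw$ as a product on $W$. The lines in the hyperplane section are the isotropic subalgebras of dimension $2$, and each of the $4$ tangent hyperplanes containing $B$ gives a quotient algebra $\sltwo$. In section 2 we send a line to its common eigenvectors in these $4$ copies of $\sltwo$. We recover the line from the eigenvectors as the kernel of an $8\times 8$ matrix. The determinant of this matrix is the square of the equation of the hyperplane section.
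\end{abstract}

\begin{description}
\item[\bf Earlier work:] \ \\
The idea of mapping $F_B$ to one $\PP_1$ for each tangent hyperplane is Han's (Cf remark \ref{compare}). It rests on the conic attached to a tangent hyperplane by A.~Iliev and K.~Ranestad (\cite{I}, \cite{IR}), and our $\sltwo$ is the Lie algebra of that conic. The form $\kappa_\phi$ below is, up to a scalar, the known quadratic covariant of a primitive $3$-form (Cf \cite{LRC}, \cite{Hi}, \cite{Ba}). The use of two maximal isotropic subspaces to obtain a parity statement, or the square root of a determinant, is also classical (Cf \cite{Mu}, \cite{EPW}).
\end{description}

\section{Construction of 4 maps from $W$ to $\sltwo$}

No result of \cite{H} will be used. Besides Bertini's theorem, we quote two classical facts.
\begin{itemize}
\item[(A)] The hyperplanes of $\Pw$ tangent to $\Gw$ form an irreducible hypersurface of degree $4$ in the dual space (Cf \cite[\S2]{IR}).
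\item[(B)] For a non degenerate quadratic form on $\CC^{2n}$, the isotropic subspaces of dimension $n$ form two connected components. Two such subspaces are in the same component if and only if the dimension of their intersection is congruent to $n$ modulo $2$ (Cf \cite[Ch.~6, \S1]{GH}).
\end{itemize}

\subsection{The product associated to a hyperplane}

Take a basis $e_1,e_2,e_3,f_1,f_2,f_3$ of $W$, indexed modulo $3$, in which $\omega=\sum e_j^*\wedge f_j^*$. The linear forms on $\Pw$ are the primitive $3$-forms, that is, the $\phi\in\bigwedge^3W\dual$ with $\sum_j\phi(e_j,f_j,\cdot)=0$. In the coordinates
\[
\begin{array}{ll}
a=\phi(f_1,f_2,f_3),\qquad & X_{jk}=\phi(f_{j+1},f_{j+2},e_k),\\[2pt]
b=\phi(e_1,e_2,e_3), & Y_{jk}=\phi(e_{j+1},e_{j+2},f_k),
\end{array}
\]
this condition says that the matrices $X$ and $Y$ are symmetric. We write $H_\phi$ for the hyperplane $\phi=0$.

A line of $G(3,W)$ consists of the subspaces lying between a plane $\delta$ and a $4$-dimensional space. They are all isotropic exactly when the latter space is $\delta^\perp$. So the lines of $\Gw$ correspond to the isotropic planes $\delta$, which form a smooth hyperplane section $\Gw(2,W)$ of $G(2,W)$, of dimension $7$. We write $\Delta$ for the line given by $\delta$.

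\begin{remark}\label{local}
Let $U=\langle f_1,f_2,f_3\rangle$, which may be any point of $\Gw$. The lines of $\Gw$ through $U$ are indexed by $c\in\PP_2$, and such a line lies in $H_\phi$ if and only if $a=0$ and $\T cXc=0$. The hyperplane $H_\phi$ is tangent at $U$ if and only if it contains all these lines, that is, if and only if $a=0$ and $X=0$.
\end{remark}
\proof A chart of $\Gw$ at $U$ is given by the spans of the vectors $f_j+\sum_kS_{jk}e_k$, with $S$ symmetric. The lines through $U$ are $S=t\,c\,\T c$, $t\in\CC$, and they span the tangent space. On such a line $\phi$ takes the value $a+t\,\T cXc$. \fin

To a primitive form $\phi$ we associate an anticommutative product $\times_\phi$ on $W$, its multiplication operators $m_x$, and a symmetric bilinear form $\kappa_\phi$:
\[
\omega(x\times_\phi y,z)=\phi(x,y,z),\qquad m_x(y)=x\times_\phi y,\qquad
\kappa_\phi(x,y)=\tfrac14\tr(m_xm_y).
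\]
The product is linear in $\phi$, so $\kappa_\phi$ is quadratic in $\phi$. The operator $m_x$ is self-adjoint and traceless, since
\[
\omega(m_xy,z)=\phi(x,y,z)=\omega(y,m_xz),\qquad \tr m_x=2\sum_j\phi(x,e_j,f_j)=0 .
\]

\begin{remark}\label{nondeg}
For general $\phi$, the form $\kappa_\phi$ is non degenerate.
\end{remark}
\proof One example suffices. For $a=b=1$ and $X=Y=0$ we have $e_{j+1}\times_\phi e_{j+2}=-f_j$, $f_{j+1}\times_\phi f_{j+2}=e_j$ and $e_j\times_\phi f_k=0$. Hence $\kappa_\phi(e_j,f_j)=\frac12$, and all other pairs of basis vectors are orthogonal for $\kappa_\phi$. \fin

\begin{lemma}\label{subalg}
Let $\delta$ be an isotropic plane. Then $\Delta\subset H_\phi$ if and only if $\delta\times_\phi\delta\subset\delta$. In this case the linear form $\lambda_\phi(x)=\tr(m_x|_\delta)$ on $\delta$ satisfies, for all $x,y\in\delta$,
\begin{equation}\label{eqline}
x\times_\phi y=\lambda_\phi(x)\,y-\lambda_\phi(y)\,x,\qquad
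\kappa_\phi(x,y)=\lambda_\phi(x)\lambda_\phi(y).
\end{equation}
\end{lemma}
\proof The inclusion $\Delta\subset H_\phi$ means $\phi(\delta,\delta,\delta^\perp)=0$, that is, $\delta\times_\phi\delta\subset\delta^{\perp\perp}=\delta$. The first formula is immediate when $x,y$ is a basis of $\delta$, and both sides are alternating.

For $x\in\delta$, the operator $m_x$ preserves $\delta$, hence also $\delta^\perp$. Its eigenvalues on $\delta$ are $0$ and $\lambda_\phi(x)$. By self-adjointness it has the same eigenvalues on $W/\delta^\perp=\delta\dual$. On the symplectic plane $\delta^\perp/\delta$ it is a scalar, because $\omega(m_xz,z)=0$ for all $z$. As $\tr m_x=0$, this scalar is $-\lambda_\phi(x)$. So $\tr m_x^2=4\lambda_\phi(x)^2$, and the second formula follows by polarization. \fin

\subsection{The case of a tangent hyperplane}

\begin{lemma}\label{quat}
Let $H_\phi$ be a general tangent hyperplane, tangent to $\Gw$ at $U$. There is a linear surjection $\rho:W\to\sltwo$ with kernel $U$ such that, for all $x,y\in W$,
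\begin{equation}\label{eqquat}
\rho(x)\rho(y)=\kappa_\phi(x,y)+\rho(x\times_\phi y).
\end{equation}
Moreover $\kappa_\phi(U,W)=0$.
\end{lemma}
\proof Take $U=\langle f_1,f_2,f_3\rangle$. By remark \ref{local}, tangency means $\phi(U,U,W)=0$. So $W\times_\phi U\subset U^\perp=U$, and $W/U$ inherits the product
\[
e_{j+1}\times_\phi e_{j+2}\equiv\sum_kY_{jk}e_k \pmod U.
\]
Tangency puts no condition on the symmetric matrix $Y$, so $Y$ is invertible for general $\phi$. A change $g\in GL_3$ of the $e_j$, with the dual change of the $f_j$, replaces $Y$ by $\det(g)\,\T g^{-1}Yg^{-1}$. We may thus assume that $Y$ is the identity. Then $W/U$ is $\CC^3$ with the usual cross product, which is isomorphic to $\sltwo$ with the product $\frac12[\ ,\ ]$. This defines $\rho$, with
\[
\rho(x\times_\phi y)=\tfrac12\big(\rho(x)\rho(y)-\rho(y)\rho(x)\big).
\]
The operator $m_x$ acts on $W/U$ as $\frac12\ad\rho(x)$, and on $U=(W/U)\dual$ as its transpose. The Killing form of $\sltwo$ is $4$ times the trace form, so
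\[
\kappa_\phi(x,y)=\tfrac12\tr\big(\rho(x)\rho(y)\big)=\tfrac12\big(\rho(x)\rho(y)+\rho(y)\rho(x)\big).
\]
This vanishes for $x\in U$, and the sum of the last two displays is (\ref{eqquat}). \fin

\subsection{The 4 tangent hyperplanes containing $B$}

By (A), the general pencil $\PP(L)$ contains exactly $4$ tangent hyperplanes, and lemma \ref{quat} applies to each of them.

\begin{description}
\item[\sc Notations:] \ \\
{\it Let $\phi_1,\dots,\phi_4\in L$ be equations of these hyperplanes, $U_1,\dots,U_4$ their points of contact, and $\rho_i:W\to\sltwo$ the maps of lemma \ref{quat}.}
\end{description}

By Bertini's theorem the intersection defining $B$ is transverse, so none of the points $U_i$ lies on $B$. The next lemma lets us pass from the four forms $\phi_i$ to the whole pencil.

\begin{lemma}\label{four}
Let $r:L\to W$ be a constant map or a linear map. If $r(\phi_i)\in U_i$ for $i=1,\dots,4$, then $r=0$.
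\end{lemma}
\proof For $z\in W$, the function $\phi\mapsto\kappa_\phi(r(\phi),z)$ is a binary form on $L$ of degree $2$ or $3$. By lemma \ref{quat} it vanishes at $4$ distinct points of $\PP(L)$, so it is zero. By remark \ref{nondeg} we get $r(\phi)=0$ for general $\phi\in L$, hence for all $\phi$. \fin

\section{The lines of $B$}

\begin{remark}\label{FB}
The variety $F_B$ is non empty, smooth, and of pure dimension $3$.
\end{remark}
\proof By remark \ref{local}, the lines of $B$ through a point of $B$ are given by two quadratic equations on $\PP_2$, so they exist. Let $\EE$ be the rank $2$ bundle on $\Gw(2,W)$ with fiber $H^0(\OO_\Delta(1))$ at $\delta$. It is generated by the linear forms on $\Pw$, and $F_B$ is the zero scheme of the section of $\EE\oplus\EE$ given by two general such forms. Bertini's theorem gives the rest. \fin

\begin{description}
\item[\sc Notations:] \ \\
{\it Put $V=W\oplus L\dual$, a space of dimension $8$. A point $s$ of $(\PP_1)^4$ is represented by non zero vectors $s_1,\dots,s_4$ of $\CC^2$, and we set
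\[
K_s=\{(x,\xi)\in V\ |\ \rho_i(x)s_i=\xi(\phi_i)s_i\ \mbox{ for } i=1,\dots,4\}.
\]
For $\delta\in F_B$ and $x\in\delta$, the map $\phi\mapsto\lambda_\phi(x)$ is an element $\lambda(x)$ of $L\dual$. We lift $\delta$ to the plane $\tilde\delta=\{(x,\lambda(x))\ |\ x\in\delta\}$ of $V$.}
\end{description}

The projection from $K_s$ to $W$ is injective, because the $\phi_i$ span $L$.

\subsection{From a line to a point of $\PPPP$}

\begin{proposition}\label{direct}
For every $\delta\in F_B$ there is a unique point $s=\psi(\delta)$ such that $\tilde\delta\subset K_s$. The map $\psi:F_B\to(\PP_1)^4$ is a morphism.
\end{proposition}
\proof Fix $i$ and write $\lambda_i=\lambda_{\phi_i}$. The condition on $s_i$ is that it lies in the common kernel of the matrices $\rho_i(x)-\lambda_i(x)$, $x\in\delta$. Substituting (\ref{eqline}) in (\ref{eqquat}) gives
\[
\big(\rho_i(x)-\lambda_i(x)\big)\big(\rho_i(y)+\lambda_i(y)\big)=0\qquad\mbox{for all }x,y\in\delta .
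\]
The line $\Delta\subset B$ does not pass through $U_i$, so we can choose $y\in\delta$ with $\rho_i(y)\neq0$. As $\rho_i(y)$ is traceless, both matrices $\rho_i(y)\pm\lambda_i(y)$ are non zero. The common kernel contains the image of $\rho_i(y)+\lambda_i(y)$ and is contained in the kernel of $\rho_i(y)-\lambda_i(y)$. So it has dimension $1$ and equals that image. Taking for $y$ a local section of the tautological bundle on $F_B$, we see that it depends regularly on $\delta$. \fin

\subsection{The inverse morphism}

\begin{proposition}\label{converse}
Every plane contained in $K_s$ is equal to $\tilde\delta$ for some $\delta\in F_B$.
\end{proposition}
\proof Let $(x,\xi),(y,\eta)$ be a basis of such a plane, and put $\delta=\langle x,y\rangle$, $\xi_i=\xi(\phi_i)$, $\eta_i=\eta(\phi_i)$. In a basis of $\CC^2$ starting with $s_i$ we have
\[
\rho_i(x)=\begin{pmatrix}\xi_i&*\\0&-\xi_i\end{pmatrix},\qquad
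\rho_i(y)=\begin{pmatrix}\eta_i&*\\0&-\eta_i\end{pmatrix},
\]
so that $\rho_i(x\times_{\phi_i}y)=\frac12[\rho_i(x),\rho_i(y)]=\xi_i\rho_i(y)-\eta_i\rho_i(x)$. The linear map $r(\phi)=x\times_\phi y-\xi(\phi)y+\eta(\phi)x$ therefore satisfies $r(\phi_i)\in U_i$, and lemma \ref{four} gives
\begin{equation}\label{eqconv}
x\times_\phi y=\xi(\phi)\,y-\eta(\phi)\,x\qquad\mbox{for all }\phi\in L .
\end{equation}
It remains to prove that $\omega(x,y)=0$. Lemma \ref{subalg} will then show that $\delta\in F_B$, with $\lambda(x)=\xi$ and $\lambda(y)=\eta$.

The vector $x\times_\phi y$ is orthogonal to $x$ and $y$, so (\ref{eqconv}) gives $\omega(x,y)\xi=\omega(x,y)\eta=0$. We are left with the case $\xi=\eta=0$, in which $x\times_{\phi_1}y=0$. Then $\rho_1(x)$ and $\rho_1(y)$ are strictly upper triangular, hence linearly dependent, and after a change of basis of the plane we may assume $y\in U_1$. Choose $z\in W$ with $\rho_1(z)=\mathrm{diag}(1,-1)$. We have $\frac12[\rho_1(z),\rho_1(x)]=\rho_1(x)$, so $z\times_{\phi_1}x\equiv x$ modulo $U_1$. As $U_1$ is isotropic,
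\[
\omega(x,y)=\omega(z\times_{\phi_1}x,y)=\omega(x\times_{\phi_1}y,z)=0,
\]
as required. \fin

\begin{corollary}\label{atmost}
For every $s$ we have $\dim K_s\leq2$.
\end{corollary}
\proof Otherwise the projection of $K_s$ to $W$ would contain a $3$-dimensional space $U$, all of whose planes belong to $F_B$. Then $U$ would be isotropic, and $B$ would contain all the lines of $\Gw$ through $U$. By remark \ref{local}, every hyperplane of the pencil would be tangent, whereas only $4$ are. \fin

\begin{lemma}\label{parity}
For every $s$, the dimension of $K_s$ is $0$ or $2$.
\end{lemma}
\proof Quadratic forms on $L$ make up a space of dimension $3$, on which any three of the evaluations at the $\phi_i$ are independent. So there are constants $c_1,\dots,c_4$, all non zero, with $\sum c_iq(\phi_i)=0$ for every quadratic form $q$ on $L$.

Let $N$ be the $16$-dimensional space of quadruples $(T_1,\dots,T_4)$ of $2\times2$ matrices, with the non degenerate quadratic form $\sum c_i\det T_i$. Consider
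\[
\mu:V\to N,\qquad \mu(x,\xi)=\big(\rho_i(x)-\xi(\phi_i)\big)_{i=1,\dots,4}.
\]
If $\mu(x,\xi)=0$, taking traces gives $\xi=0$. Then $x$ lies in every $U_i$, so $x=0$ by lemma \ref{four}. Thus $\mu$ is injective. By (\ref{eqquat}) we have $\rho_i(x)^2=\kappa_{\phi_i}(x,x)$, so
\[
\det\big(\rho_i(x)-\xi(\phi_i)\big)=\xi(\phi_i)^2-\kappa_{\phi_i}(x,x).
\]
This is the value at $\phi_i$ of the quadratic form $\phi\mapsto\xi(\phi)^2-\kappa_\phi(x,x)$. By the choice of the $c_i$, the $8$-dimensional space $\mu(V)$ is isotropic.

The subspace $N_s=\{(T_i)\ |\ T_is_i=0\mbox{ for all }i\}$ is also isotropic of dimension $8$, and $\mu(K_s)=\mu(V)\cap N_s$. As $(\PP_1)^4$ is connected, (B) shows that the parity of $\dim K_s$ does not depend on $s$. By remark \ref{FB} there is a $\delta\in F_B$, and $\dim K_{\psi(\delta)}=2$ by proposition \ref{direct} and corollary \ref{atmost}. So $\dim K_s$ is always even, and it is at most $2$. \fin

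We can now prove Han's theorem.

\begin{theorem}\label{main}
Let $B$ be the intersection of $\Gw$ with two general hyperplanes. Then $\psi$ is an isomorphism from $F_B$ onto a smooth hyperplane section of the Segre variety $\PPPP$.
\end{theorem}
\proof The space $K_s$ is the kernel of the linear map
\[
V\to(\CC^2)^4,\qquad (x,\xi)\mapsto\big(\rho_i(x)s_i-\xi(\phi_i)s_i\big)_{i=1,\dots,4}.
\]
Its $8\times8$ matrix has, for each $i$, two rows linear in $s_i$. So its determinant $d(s)$ is a form of multidegree $(2,2,2,2)$. Let $D\subset(\PP_1)^4$ be the zero set of $d$, with its reduced structure.

By lemma \ref{parity} the matrix has constant rank $6$ on $D$, so the $K_s$ form a rank $2$ bundle on $D$. Projecting them to $W$ gives a morphism $\chi:D\to G(2,W)$, which takes its values in $F_B$ by proposition \ref{converse}. For $\delta\in F_B$ and $s\in D$, propositions \ref{direct} and \ref{converse} give
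\[
\psi(\delta)=s\iff K_s=\tilde\delta\iff\chi(s)=\delta .
\]
Since $\psi(F_B)\subset D$ and both varieties are reduced, $\psi$ and $\chi$ are inverse isomorphisms between $F_B$ and $D$. In particular $D$ is smooth of dimension $3$, and $d\neq0$.

All the $7\times7$ minors vanish on $D$, so the differential of $d$ vanishes on $D$. Hence each irreducible factor of $d$ has multiplicity at least $2$. As $d$ has degree $2$ in each $s_i$, this multiplicity is exactly $2$. So $d=\tau^2$ for a square free form $\tau$ of multidegree $(1,1,1,1)$, and $D$ is the hyperplane section $\tau=0$. \fin

\begin{corollary}
The Pl\"ucker line bundle $\OO_{F_B}(1)$ is $\psi^*\OO(1,1,1,1)$.
\end{corollary}
\proof The fiber of $\EE$ at $\delta$ is dual to $\bigwedge^2\delta\otimes(\delta^\perp/\delta)$, so $\det\EE=\OO(2)$. The canonical bundle of $\Gw(2,W)$ is $\OO(-5)$. By adjunction in $\Gw(2,W)$ and in $(\PP_1)^4$, both line bundles of the statement are the anticanonical bundle of $F_B$. \fin

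\begin{remark}\label{compare}
The components of $\psi$ extend the rational maps $\delta\mapsto\delta^\perp\cap U_i$ considered in \cite[\S2.1]{H}.
\end{remark}
\proof If $\delta\cap U_i=0$, then $\rho_i(\delta)$ is the Borel subalgebra preserving the line $\CC s_i$, and $\delta^\perp\cap U_i$ is its annihilator in $U_i=\sltwo\dual$. Taking this annihilator identifies $\PP_1$ with a conic of $\PP(U_i)$. \fin

\end{document}
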